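# No Trichotomy for the Nondeterministic Communication Complexity of Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deterministic communication complexity of a regular language is constant, logarithmic or linear, and one can decide which. Ada conjectured a similar trichotomy for nondeterministic protocols, in which the polynomial closure of the commutative languages would be the logarithmic class. We refute this conjecture and show that no effective classification can replace it. Every growth rate $(\log n)^r$, for rational $r\ge1$, is attained by a star-free language, and it is undecidable whether the complexity is logarithmic or linear. The proofs go through separation: up to a logarithmic term, the complexity of a regular language is that of finitely many separation problems read off its monoid.

---

Regular languages are a standard testing ground for models of computation. In many models they fall into a few complexity classes, and the class of a language can be read from its syntactic monoid. Trichotomies of this kind have been obtained for quantum query complexity [1] and for circuit complexity [5].

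Two-party communication is one of the oldest examples [12, 15]. The letters of a word, some of which may be blank, are dealt alternately to two players, who must decide whether the word belongs to a fixed regular language. Tesson and Thérien [15] proved that the deterministic complexity of this problem is $O(1)$, $\Theta(\log n)$ or $\Theta(n)$, and they described the three cases algebraically. They also classified the probabilistic, simultaneous and modular counting variants.

The nondeterministic model remained open. Ada [2] showed that the complexity is constant for commutative languages and $\Omega(\log n)$ for all others. It is $O(\log n)$ on Pol(Com), the polynomial closure of the commutative regular languages. Ada proved linear lower bounds for several families outside this class, and conjectured that *every regular language outside Pol(Com) has complexity $\Omega(n)$*. This would have completed the classification. We are not aware of later progress on the conjecture.

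In this paper, we show that it fails in three ways.

1. The logarithmic class is larger than Pol(Com). We give an explicit example over eight letters (Theorem 7).
2. There is no gap between logarithmic and linear. The complexity can be $\Theta((\log n)^r)$ for any rational $r\ge1$, and it can lie between two fractional powers of $n$ (Theorem 11 and Corollary 12).
3. No algorithm distinguishes complexity $O(\log n)$ from complexity $\Theta(n)$ (Theorem 13).

Our starting point is an idea of Place and Zeitoun [10]. To decide membership in a level of the quantifier alternation hierarchy, they solve *separation* for the level below. The answer parametrizes the inequality $e\le ete$, and Simon's factorization forests show that this inequality is sufficient. Their argument extends earlier ones for $\Sigma_2$ [9, 4], and they later generalized it to polynomial closures [11]. We carry it over to protocols. The complexity of a language is, up to a logarithmic term, the cost of separating the words of each idempotent value $e$ from the words whose value $t$ violates $e\le ete$ (Theorem 3).

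This shows where the conjecture goes wrong. Constant-cost protocols *recognize* only commutative languages, but they *separate* pairs of languages that no commutative language separates. To do so, each player multiplies their own letters in a noncommutative group. We use such products to control which player holds which letter, and then to check computations of counter machines. Fingerprinting words by group elements is classical [7], and our lower bound adapts the method developed for set disjointness [13, 3].

**Organization.** Sections 1 and 2 contain the definitions. Section 3 reduces membership to separation. Section 4 introduces our main tool, bracket systems, and gives the first counterexample. Section 5 explains how to program them, and Section 6 presents the two remaining results. The longer proofs are in the appendices.

## 1 Words and Algebra

**Words and Languages.** Alphabets are finite and $\varepsilon$ is the empty word. We write $w^R$ for the mirror image of $w$, and $\mathrm{alph}(w)$ for its set of letters. A language is *commutative* if it is closed under permuting the letters of its words. The class Pol(Com) consists of the finite unions of products $K_0a_1K_1\cdots a_kK_k$, where the $a_i$ are letters and the $K_i$ are commutative regular languages.

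A language of nonempty words is *local* if it is specified by allowed first letters, allowed last letters and allowed factors of length two. A local language $Z$ satisfies
$$wuvuw'\in Z\ \text{ and }\ u\neq\varepsilon\quad\Longrightarrow\quad wuw'\in Z. \tag{1}$$
Local languages are star-free. Star-free languages are closed under Boolean operations, concatenation and inverse morphisms.

**Monoids.** Let $\alpha:A^*\to M$ be a surjective morphism onto a finite monoid, and let $L=\alpha^{-1}(F)$. For $s,t\in M$, write $s\le t$ if $xsy\in F$ implies $xty\in F$ for all $x,y\in M$. This preorder is compatible with multiplication, and $F$ is upward closed for it.

**Factorization Forests.** An *$\alpha$-forest* for $w$ is an ordered tree labeled by words, with root $w$. Leaves carry a letter or $\varepsilon$. An inner node carries the concatenation of the labels of its children. If it has more than two children, their labels all have the same idempotent image under $\alpha$.

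**Theorem 1 (Simon [14]).** *There is a bound depending only on $M$ such that every word has an $\alpha$-forest whose height is at most this bound.*

## 2 Nondeterministic Protocols

We use the model of [15, 2]. An *input of length $n$* is a sequence of $2n$ *slots* $a_1,\dots,a_{2n}\in A\cup\{\varepsilon\}$. It *spells* the word $a_1\cdots a_{2n}$. Alice holds the odd slots and Bob the even ones. A *rectangle* is a set of inputs $S\times T$, where $S$ constrains only Alice's slots and $T$ only Bob's.

Let $K,K'$ be disjoint languages. Consider the least positive number of rectangles that together contain all inputs spelling a word of $K$, and contain no input spelling a word of $K'$. We denote its binary logarithm by $N(K,K';n)$. The *nondeterministic communication complexity* of $L$ is
$$N(L;n)=N(L,\,A^*\setminus L;\,n).$$
It is always $O(n)$. Equivalently, a prover names a rectangle by a *certificate*, which each player checks against their own slots [6]. The following properties are obtained by padding inputs and intersecting rectangles.

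**Fact 2.** *The function $N(K,K';n)$ is nondecreasing in $n$, and*
$$N(K,K'\cup K'';n)\le N(K,K';n)+N(K,K'';n).$$
*If $wKw'\subseteq H$ and $wK'w'\subseteq H'$, with $H,H'$ disjoint, then $N(K,K';n)\le N(H,H';n+|ww'|)$.*

## 3 Critical Words and Separation

Fix $\alpha:A^*\to M$ and $L$ as in Section 1. For an idempotent $e\in M$, define its set of *critical words*
$$\mathrm{Crit}(e)=\{v\in A^*\mid e\not\le e\,\alpha(v)\,e\}.$$
Intuitively, inserting a critical word between two words of value $e$ can turn a word of $L$ into a word outside $L$. The set $\mathrm{Crit}(e)$ is disjoint from $\alpha^{-1}(e)$, so we may define
$$S_\alpha(n)=\max_e N\big(\alpha^{-1}(e),\mathrm{Crit}(e);n\big).$$

**Theorem 3.** *There is a constant $C$ such that, for all $n\ge2$,*
$$S_\alpha(n)\le C\cdot N(L;n+C)\qquad\text{and}\qquad N(L;n)\le C\cdot(\log n+S_\alpha(n)).$$

The proof, given in Appendix A, follows that of the characterization of $\Sigma_i$ in [10]. The theorem lets us design a separation problem of prescribed complexity and then turn it into a membership problem. We do this next.

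## 4 Bracket Systems

### 4.1 Definitions

A *bracket system* starts from finitely many disjoint nonempty finite sets $X_j$, for $j\in J$, called *components*. Each $x\in X_j$ has a twin $\bar x$. The elements of $X_j\cup\bar X_j$ are the *simple letters* of component $j$.

The alphabet $A$ contains all simple letters, and possibly others. For each $j$, there is a morphism $\pi_j:A^*\to(X_j\cup\bar X_j)^*$ that maps each letter to a letter or to $\varepsilon$. It fixes the simple letters of component $j$ and erases the other simple letters. A non-simple letter may thus act on several components at once. We set
$$P=\{w\in A^*\mid \pi_j(w)\in\{x\bar x\mid x\in X_j\}^*\text{ for all }j\}.$$

The language $P$ is recognized by a partial deterministic automaton $\mathcal P$. Its states are the tuples $q$ with $q_j\in X_j\cup\{*\}$. In component $j$, the letter $x$ leads from $*$ to $x$, the letter $\bar x$ leads from $x$ to $*$, and no other move is defined. The initial and final state is the tuple $(*,\dots,*)$, also written $*$.

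For states $q,q'$, we define a word $\gamma(q,q')$ leading from $q$ to $q'$. For each $j$ with $q_j\ne q'_j$, in a fixed order, it contains $\overline{q_j}$ followed by $q'_j$, omitting whichever is $*$. Its length is at most $\kappa=2|J|$.

A word is *clean* if it labels a path of $\mathcal P$, or equivalently if it is a factor of a word of $P$. A *zone language* is a local language $Z$ whose words have length at least two and have no clean factor of length two. We associate with it
$$Q=PZP\qquad\text{and}\qquad L_Z=A^*\setminus Q.$$
These languages are star-free, and $P\subseteq L_Z$. The next proposition is derived from Theorem 3 in Appendix B.

**Proposition 4.** *For every zone language $Z$, there is a constant $C$ such that*
$$N(P,Q;n)\le N(L_Z;n)=O\big(\log n+N(P,Q;n+C)\big).$$

### 4.2 Tests

A *test* on component $j$ is a morphism $h$ from $A^*$ to a group that factors through $\pi_j$ and satisfies $h(\bar x)=h(x)^{-1}$. The *discrepancy* of an input $I$ is
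$$\delta_h(I)=h(a_{2n}\cdots a_4a_2)\cdot h(a_1a_3\cdots a_{2n-1}).$$
One can compute it by reading the slots in order, starting from $1$. Alice's letters multiply on the right and Bob's on the left. We say that $I$ *passes* $h$ if $\delta_h(I)=1$.

**Fact 5.** *Let $h$ be a test.*

1. *Every input spelling a word of $P$ passes $h$.*
2. *If $I$ spells $w_1zw_2$ with $w_1,w_2\in P$, then erasing $w_1$ and $w_2$ from $I$ does not change the conjugacy class of $\delta_h(I)$.*
3. *If $h$ takes at most $k$ values on words of length at most $n$, then the inputs of length $n$ that pass $h$ form a union of at most $k$ rectangles.*

*Proof.* In the projection of a word of $P$, letters come in consecutive pairs $x\bar x$. Depending on who holds its letters, such a pair sends $\delta$ to $\delta$, to $h(x)^{-1}\delta h(x)$, or to $h(x)\delta h(x)^{-1}$. This gives the first two items. For the third, take one rectangle for each value of Alice's product. ∎

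A test is *cheap* if it takes polynomially many values on words of length at most $n$. Passing a cheap test can be certified with $O(\log n)$ bits.

Our main cheap tests use the Heisenberg group $\mathbb Z^2\times\mathbb Z$, with product
$$(v,k)(v',k')=(v+v',\,k+k'+\det(v,v')).$$
For distinct $x,y\in X_j$, the test $h_{x,y}$ sends $x$ to $((1,0),0)$, sends $y$ to $((0,1),0)$, and sends the rest of $X_j$ to the identity.

Give a letter the *sign* $\mathrm{sg}=+1$ if Alice holds it, and $\mathrm{sg}=-1$ if Bob does. When a letter of vector $v'$ is read and the current vector is $v$, the last coordinate of the discrepancy increases by $\mathrm{sg}\cdot\det(v,v')$. Consider an input whose projection to these two letters and their twins is $x^ky^l\bar x^{k'}\bar y^{l'}$. It passes $h_{x,y}$ if and only if
$$k=k',\qquad l=l',\qquad k\sum\mathrm{sg}(y)+l\sum\mathrm{sg}(\bar x)=0, \tag{2}$$
where the sums range over occurrences.

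**Lemma 6.** *Let $a,b,c$ be distinct elements of one component. Consider an input whose projection to these letters and their twins is $a\,b^k\,c\,\bar a\,\bar b^{k'}\,\bar c$, with $k\ge1$. If it passes $h_{a,b}$, $h_{a,c}$ and $h_{b,c}$, then one player holds all the $b$'s and the other holds all the $\bar b$'s.*

*Proof.* By (2), we have $k=k'$ and
$$\sum\mathrm{sg}(b)=-k\,\mathrm{sg}(\bar a),\qquad \mathrm{sg}(c)=-\mathrm{sg}(\bar a),\qquad \sum\mathrm{sg}(\bar b)=-k\,\mathrm{sg}(c).$$
Each sum has $k$ terms equal to $\pm1$. Hence every $b$ has the sign of $c$, and every $\bar b$ has the opposite sign. ∎

### 4.3 A First Counterexample

Take a single component $\{a,b,c,d\}$ and only simple letters. Let
$$z_0=d\,a\,b\,c\,\bar a\,\bar b\,\bar c\,\bar d\qquad\text{and}\qquad L_0=A^*\setminus Pz_0P.$$

**Theorem 7.** *We have $N(L_0;n)=O(\log n)$, but $L_0\notin\mathrm{Pol(Com)}$.*

*Proof.* The set $\{z_0\}$ is a zone language. Consider an input spelling $z_0$. If it passes the three tests of Lemma 6, then $\mathrm{sg}(b)\ne\mathrm{sg}(\bar b)$. Its projection for $h_{d,b}$ is $db\bar b\bar d$, so the last coordinate of that discrepancy is $\mathrm{sg}(b)-\mathrm{sg}(\bar b)\neq0$. Thus the input fails one of four cheap tests. Fact 5 gives $N(P,Q;n)=O(\log n)$, and Proposition 4 gives the upper bound.

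Suppose that $L_0$ is a finite union of products $K_0a_1K_1\cdots a_kK_k$ with commutative $K_i$. Let $u=a\bar ab\bar bc\bar cd\bar d$, and let $m$ exceed the number $k$ in every product. The word $u^m\in L_0$ belongs to one of the products, and some copy of $u$ contains none of the marked letters $a_i$. Permuting this copy into $z_0$ keeps the word in the product. The resulting word lies in $Pz_0P$, a contradiction. ∎

The four tests still work modulo $3$. So a constant-cost protocol separates $P$ from $Pz_0P$, although no commutative language does.

## 5 Programming Bracket Systems

Letters may be dealt to the players in any way, which makes discrepancies hard to control. We use Lemma 6 to discard all but two ways of dealing the letters that matter.

### 5.1 Programs

Reserve a *tag* component $\{a,b,c\}$. An *instruction* is a simple letter of another component, or an idle symbol $\diamond$ that all tests ignore. A *program* is a pair $(R_1,R_2)$ of regular languages of nonempty instruction words.

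Take disjoint automata $\mathcal A_1,\mathcal A_2$ for $R_1,R_2$, without $\varepsilon$-transitions, and add their transitions to the alphabet as non-simple letters. A transition of $\mathcal A_1$ projects to $b$ in the tag component, and a transition of $\mathcal A_2$ projects to $\bar b$. In the other components, a transition projects as the instruction it reads, with $\diamond$ projecting to $\varepsilon$. Define
$$Z=\{a\,\hat\rho_1\,c\,\bar a\,\hat\rho_2\,\bar c\mid \hat\rho_i\text{ is an accepting run of }\mathcal A_i\}.$$
This language is local. Any two consecutive letters of one of its words violate the tag component, so $Z$ is a zone language. Fact 5 and Lemma 6 give the following.

**Lemma 8.** *Let $I$ be an input of length $n$ that spells a word of $Q$ and passes $h_{a,b}$, $h_{a,c}$ and $h_{b,c}$. There are $\rho_1\in R_1$ and $\rho_2\in R_2$, of length at most $2n$, such that one of the following holds.*

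1. *For every test $h$ outside the tag component, $\delta_h(I)$ is conjugate to $h(\rho_2^R)\,h(\rho_1)$.*
2. *For every such test, $\delta_h(I)$ is conjugate to $h(\rho_1^R)\,h(\rho_2)$.*

### 5.2 Blocks

For lower bounds, we build inputs from blocks. A *block of width $\ell\geq2$* is a sequence of $2\ell$ *cells*, each holding a word of length at most $\kappa$. Odd cells form Alice's *half* and even cells form Bob's. We implement a cell by $\kappa$ pairs of slots, in which the other player holds only $\varepsilon$. A block is then an input of length $2\kappa\ell$.

Let $G_\ell$ be the bipartite graph on halves in which a half of Alice and a half of Bob are adjacent when together they spell a word of $P$.

A half is *sparse* if each of its cells holds at most one letter, and if it leaves cell $1$ empty (for Alice) or cell $2\ell$ empty (for Bob). A sparse half has a *value* in the product of free groups $\prod_jF(X_j)$, where $\bar x$ stands for $x^{-1}$. For Alice, it is the tuple of projections of her word. For Bob, it is the tuple of projections of his word after each letter is replaced by its twin.

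**Lemma 9.** *Any $k\ge1$ sparse halves with the same value lie on a closed walk of $G_\ell$ of positive length $O(k\ell^2)$. The constant depends only on the bracket system.*

**Proposition 10.** *Let $U$ be a finite nonempty set, and for each $u\in U$ fix a closed walk of length $s>0$ in $G_\ell$. Suppose that for any two distinct elements of $U$, some half of Alice on one of their walks and some half of Bob on the other together spell a word of $Q$. Then, for every $\beta\ge1$,*
$$N(P,Q;2\kappa\ell\beta)\ \ge\ \min\Big(\log_2|U|-1,\ \frac{\beta}{32s^2}\Big).$$

The walks need not be distinct. Both statements are proved in Appendix C.

## 6 Intermediate Complexities and Undecidability

A *counter machine* is a deterministic machine with finitely many counters over $\mathbb N$. A step either increments a counter, or tests it and decrements it if it is nonzero. The input is placed in counter $1$, and the other counters start at $0$.

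Call $g:\mathbb N\to\mathbb N$ *constructible* if it is nondecreasing, satisfies $g(m)\ge m$, and is computed by a counter machine in $(g(m)+2)^{O(1)}$ steps. Its *inverse* is $f(n)=\max\{m\mid g(m)\le n\}$, with $\max\emptyset=0$.

**Theorem 11.** *Let $f$ be the inverse of a constructible function. There are a star-free language $L$ and a real $\theta>0$ such that, for all large $n$,*
$$f(n^\theta)-1\ \le\ N(L;n)\ =\ O\big(\log n+f(3n)\big).$$

Intuitively, a word of $Z$ holds two distinct $m$-bit strings, one for each player, and a computation of $g(m)$. Cheap tests check the computation, so $m$ has to be small compared with $n$. What remains is essentially an equality problem on $m$ bits.

Counter machines add, multiply and compare in time polynomial in the values involved. Hence $m+2^{\lfloor m^{1/r}\rfloor}$ is constructible for rational $r\ge1$, and its inverse is $\Theta((\log n)^r)$. The function $m^k$ is constructible as well.

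**Corollary 12.** *For every rational $r\ge1$, some star-free language has complexity $\Theta((\log n)^r)$. For every integer $k\ge2$, some star-free language has complexity both $n^{\Omega(1)}$ and $O(n^{1/k})$.*

Removing the two strings from the construction gives our last result.

**Theorem 13.** *From a counter machine, one can compute a star-free language $L$ such that $N(L;n)=\Theta(n)$ if the machine halts on input $0$, and $N(L;n)=O(\log n)$ otherwise.*

Since this halting problem is undecidable [8], no algorithm distinguishes the two cases. Theorems 11 and 13 are proved in Appendix D.

## 7 Conclusion

The nondeterministic communication complexity of a regular language is governed by separation problems attached to its idempotents. These problems are expressive enough to check computations. This refutes Ada's conjecture and rules out both a finite classification and an effective one.

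Two questions remain. Our bounds match only up to a polynomial change in $n$, so we do not know which exponents $r\in(0,1)$ occur in a complexity $\Theta(n^r)$. Moreover, the alphabets in Theorems 11 and 13 depend on the machine. The usual binary encodings do not remove this dependence, since the code of a letter can be split between the players.

## Appendix

Appendix A proves the reduction to separation, and Appendix B applies it to bracket systems. Appendix C establishes the two lower bound tools. Appendix D combines these ingredients with counter machines.

## A Proof of Theorem 3

**First inequality.** Let $e$ be idempotent, and let $t$ satisfy $e\not\le ete$. Choose $u\in\alpha^{-1}(e)$. By definition of $\le$, there are words $w,w'$ such that $wuvuw'$ belongs to $L$ when $\alpha(v)=e$, and does not when $\alpha(v)=t$. By Fact 2,
$$N(\alpha^{-1}(e),\alpha^{-1}(t);n)\le N(L;n+O(1)).$$
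It remains to sum over the finitely many such $t$, using Fact 2 again.

**Second inequality.** A *pattern* is a sequence of letters and idempotents. Its *narrow language* is the concatenation obtained by reading a letter $a$ as $\{a\}$ and an idempotent $e$ as $\alpha^{-1}(e)$. Its *wide language* is obtained by reading $e$ as $A^*\setminus\mathrm{Crit}(e)$ instead.

**Lemma 14.** *Let $w$ have an $\alpha$-forest of height $h$, where leaves have height $0$. There is a pattern of length less than $2^{h+1}$ whose narrow language contains $w$, and whose wide language contains only words $w'$ with $\alpha(w)\le\alpha(w')$.*

We first finish the proof of the theorem. By Theorem 1 and Lemma 14, there is a finite set of patterns whose narrow languages cover $L$ and whose wide languages are contained in $L$. A certificate consists of:

- one of these patterns;
- a division of the slots into consecutive intervals, one for each item of the pattern;
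- for each letter of the pattern, the slot that holds it;
- for each idempotent $e$ of the pattern, a rectangle from an optimal cover for $(\alpha^{-1}(e),\mathrm{Crit}(e))$.

For a letter, the players check that the indicated slot holds it and that the rest of its interval is blank. For an idempotent, they erase all slots outside its interval and check membership in the rectangle. For the empty pattern, they check that all slots are blank.

Every input spelling a word of $L$ has an accepted certificate. Conversely, an accepted input spells a word of a wide language, hence a word of $L$. Certificates have $O(\log n+S_\alpha(n))$ bits, as required.

*Proof of Lemma 14.* We use induction on $h$. A leaf is its own pattern. At a node with at most two children, concatenate their patterns.

Otherwise, $w=w_1vw_2$, where $w_1,w_2$ label the first and last children, and $\alpha(w_1)=\alpha(v)=\alpha(w_2)=e$ is idempotent. Take the pattern of $w_1$, then $e$, then the pattern of $w_2$. A word of the wide language has the form $w_1'v'w_2'$, with $e\le\alpha(w_1')$, $e\le\alpha(w_2')$ and $v'\notin\mathrm{Crit}(e)$. Therefore
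$$\alpha(w)=e\le e\,\alpha(v')\,e\le\alpha(w_1'v'w_2').\qquad∎$$

## B Proof of Proposition 4

The first inequality follows from $P\subseteq L_Z$.

For the second, choose a surjective morphism $\alpha$ onto a finite monoid that recognizes $L_Z$ and also records the alphabet of a word and its partial action on $\mathcal P$. Fix an idempotent $e$. By Theorem 3, it suffices to prove
$$N(\alpha^{-1}(e),\mathrm{Crit}(e);n)\le N(P,Q;n+O(1)).$$
Fix $u\in\alpha^{-1}(e)$. If $u=\varepsilon$, then $\alpha^{-1}(e)=\{\varepsilon\}$ and one rectangle suffices. Assume now that $u\neq\varepsilon$.

Let $v\in\mathrm{Crit}(e)$. Since $e$ is idempotent, there are words $w,w'$ such that
$$wu^kw'\notin Q\ \text{ for all }k\ge1,\qquad\text{and}\qquad wu^3vu^3w'\in Q. \tag{3}$$
Write $wu^3vu^3w'=w_1zw_2$ with $w_1,w_2\in P$ and $z\in Z$. We distinguish two cases.

**Case 1: $u$ is not clean.** None of the six displayed copies of $u$ lies within $w_1$ or within $w_2$, so all of them meet $z$. Hence $z$ contains the central factor $uvu$. By (1), we may replace this factor by $u$. We get $wu^5w'\in Q$, contradicting (3). So $\mathrm{Crit}(e)$ is empty in this case.

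**Case 2: $u$ is clean.** Then $u^3$ is clean too, since it acts on $\mathcal P$ as $u$ does.

Say that $u$ *touches* $j$ if $\pi_j(u)\neq\varepsilon$. In that case $\pi_j(u)$ can be read from exactly one state $q_j$ of component $j$. It leads back to $q_j$, because $u^2$ is clean. Put $q_j=*$ for the untouched components. The resulting state $q$ depends only on $u$. We prove that
$$\mathrm{alph}(v)\subseteq\mathrm{alph}(u)\quad\Longrightarrow\quad\gamma(*,q)\,uvu\,\gamma(q,*)\in Q. \tag{4}$$

A clean factor shares at most one position with $z$. Since $|z|\ge2$, the middle copy of $u$ in each displayed $u^3$ is disjoint from $z$. Call these copies $u'$ and $u''$. The factor between them is $uvu$.

Suppose that $z$ does not lie between them. Then $u'\,uvu\,u''$ lies within $w_1$ or within $w_2$. The run of $\mathcal P$ on that word is in the same state before $u'$ and before $u''$: touched components are in state $q_j$, and the others do not move. Deleting $u'uvu$ gives $wu^3w'\in Q$, contradicting (3).

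So $z$ lies between $u'$ and $u''$. The run on $w_1$ is in state $q$ after $u'$. Indeed, an untouched component does not move between this point and the end of $w_1$, where it is in state $*$. Similarly, the run on $w_2$ is in state $q$ before $u''$. This proves (4).

On the other hand, if $\alpha(v)=e$, then $\mathrm{alph}(v)=\mathrm{alph}(u)$ and $\gamma(*,q)\,uvu\,\gamma(q,*)\in P$. We obtain the desired protocol. On an input spelling $v$, each player checks that their letters belong to $\mathrm{alph}(u)$, which needs no certificate. They then apply an optimal cover for $(P,Q)$ to $\gamma(*,q)\,uvu\,\gamma(q,*)$. ∎

## C Lower Bounds

### C.1 Proof of Lemma 9

A *profile* is a sequence of states $q^0,\dots,q^{2\ell}$ with $q^0=q^{2\ell}=*$. It defines an edge of $G_\ell$, in which cell $t$ holds $\gamma(q^{t-1},q^t)$.

Suppose that $q^t_j=q^{t+1}_j$ for some $1\le t\le2\ell-2$. A *move* replaces both entries by another common entry. It changes only cells $t$ and $t+2$, which belong to the same player. Hence the edges before and after a move share a vertex.

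Let $W_j$ be the free product of the groups of order two generated by the symbols of $X_j\cup\{*\}$. Consider the word $\tau_j=q^1_j\cdots q^{2\ell-1}_j$. Two moves carry a pair of equal symbols past its right neighbor:
$$\xi\xi\zeta\to\zeta\zeta\zeta\to\zeta\xi\xi.$$
So $O(\ell)$ moves bring such a pair to the right end and turn it into $**$. Repeating this on the remaining prefix, $O(\ell^2)$ moves turn $\tau_j$ into its reduced form in $W_j$, followed by pairs $**$. Consequently, two profiles whose words $\tau_j$ agree in $W_j$ for every $j$ are linked by $O(\ell^2)$ moves.

Now take a sparse half of value $(g_j)_j$. For each cell $t$ of this half and each $j$, set $(q^{t-1}_j,q^t_j)$ equal to $(*,x)$, $(x,*)$ or $(*,*)$, according as the cell projects to $x$, $\bar x$ or $\varepsilon$. Sparseness allows us to complete this into a profile. The given half is adjacent in $G_\ell$ to the opposite half of the edge defined by this profile.

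Define $\mu:F(X_j)\to W_j$ by $\mu(x)=*x$, so that $\mu(\bar x)=x*$. Conjugation by $*$ exchanges $\mu(x)$ and $\mu(\bar x)$. For a half of Alice, we have $*\,\tau_j=\mu(g_j)$ in $W_j$. For a half of Bob, we have $\tau_j\,*=*\,\mu(g_j)\,*$. In both cases,
$$\tau_j=*\,\mu(g_j).$$
Thus sparse halves with the same value are at distance $O(\ell^2)$, and each of them has a neighbor. Visiting the $k$ halves in turn gives the walk. ∎

### C.2 Proof of Proposition 10

Write the walk of $u$ as $(v_{u,j})_{j\in\mathbb Z/s}$. Here $s$ is even, and we place Alice's halves at even $j$.

For each of $\beta$ blocks, draw independently and uniformly $D_i=(u_i,j_i)\in U\times\mathbb Z/s$ and $\sigma_i\in\{+1,-1\}$. Fill block $i$ with the halves $v_{u_i,j_i}$ and $v_{u_i,j_i+\sigma_i}$. The resulting input always spells a word of $P$.

Let $c=N(P,Q;2\kappa\ell\beta)$. Some rectangle $R$ of an optimal cover has probability at least $2^{-c}$. We write $\Pr'$, $\mathbb E'$ and $H'$ for probability, expectation and entropy conditioned on $R$.

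**Choosing a block.** The conditioned law is uniform on a fraction at least $2^{-c}$ of the sample space. Therefore
$$\sum_iH'(\sigma_i\mid D)\ \ge\ H'(\sigma\mid D)\ \ge\ \beta-c.$$
Fix $i$ with $H'(\sigma_i\mid D)\ge1-c/\beta$, and put
$$\eta=\mathbb E'\,\big|\Pr{}'(\sigma_i=+1\mid D)-\Pr{}'(\sigma_i=-1\mid D)\big|.$$
The binary entropy of $(1+t)/2$ is at most $1-t^2/2$. By Jensen's inequality,
$$\eta^2\le2c/\beta. \tag{5}$$

**Using the rectangle.** Let $d$ be a value of $D_{-i}=(D_k)_{k\ne i}$. Given $d$, in each block $k\ne i$ one half is fixed and the other depends only on $\sigma_k$. So, under the original law, the contents of the two players outside block $i$ are independent given $d$.

If we fill block $i$ with arbitrary halves $\mathbf x,\mathbf y$, the probability of landing in $R$ given $d$ therefore has the form $p_d(\mathbf x)\,p'_d(\mathbf y)$. Let $\omega_d(u,j)$ be this product for the edge $\{v_{u,j},v_{u,j+1}\}$. There is a normalizing constant $\lambda$ such that
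$$\Pr{}'\big(D_{-i}=d,\ D_i=(u,j),\ \sigma_i=+1\big)=\lambda\,\omega_d(u,j),$$
and the same event with $\sigma_i=-1$ has probability $\lambda\,\omega_d(u,j-1)$. It follows that
$$\eta=\lambda\sum_{d,u,j}|\omega_d(u,j)-\omega_d(u,j-1)|,\qquad \Pr{}'(D_{-i}=d,\ u_i=u)=2\lambda\sum_j\omega_d(u,j).$$

Call $(d,u)$ *broken* if $\omega_d(u,j)=0$ for some $j$. For a broken pair, every $\omega_d(u,j)$ is at most $\sum_{j'}|\omega_d(u,j')-\omega_d(u,j'-1)|$. Hence
$$\Pr{}'\big((D_{-i},u_i)\text{ is broken}\big)\le2s\eta. \tag{6}$$

**Counting unbroken pairs.** Suppose that $(d,u)$ and $(d,u')$ are both unbroken, with $u\neq u'$. Then $p_d$ is positive on Alice's halves of both walks, and $p'_d$ is positive on Bob's. By hypothesis, $R$ then contains an input in which block $i$ spells a word of $Q$ and all other blocks spell words of $P$. This is impossible, since $PQP=Q$.

So each $d$ has at most one unbroken $u$. The pair $(D_{-i},u_i)$ is thus unbroken with probability at most $1/|U|$ under the original law, and at most $2^c/|U|$ under $\Pr'$. Together with (6), this gives
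$$1\le2s\eta+2^c/|U|.$$
Either $c\ge\log_2|U|-1$, or $\eta\ge1/(4s)$. In the second case, (5) yields $c\ge\beta/(32s^2)$. ∎

## D Proofs of Theorems 11 and 13

### D.1 Encoding Counter Machines

Let $\mathcal M$ have counters $1,\dots,e$, and add an auxiliary counter $0$. Counter $j$ gets a component $\{x_j,t_j\}$. The letters $x_j$, $\bar x_j$ and $t_j$ stand for an increment, a decrement and a zero test.

We define a regular language $\mathrm{Run}(\mathcal M)$. Follow any path of the control graph from the initial state to a halting state, and write:

- $x_j$ for an increment of counter $j$;
- $t_j$ for the zero branch of a test on counter $j$;
- a word of $(\bar x_jx_0)^+\,t_j\,(x_j\bar x_0)^*\,t_0\,\bar x_j$ for the nonzero branch.

Finally, append a word of $\bar x_1^*\cdots\bar x_e^*\,\bar t_0^*\cdots\bar t_e^*$.

A word of $x_1^m\mathrm{Run}(\mathcal M)$ is *correct* if, for every $j$, it has as many $x_j$ as $\bar x_j$, as many $t_j$ as $\bar t_j$, and each $t_j$ is preceded by as many $x_j$ as $\bar x_j$. A correct word is trivial in each free group $F(\{x_j,t_j\})$.

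**Lemma 15.** *The language $x_1^m\mathrm{Run}(\mathcal M)$ contains a correct word if and only if $\mathcal M$ halts on $m$. If it halts after $T$ steps, every correct word has length between $m+T$ and $O((m+T+1)^2)$.*

*Proof.* We show by induction along a correct word that, between simulated steps, the net counts are the counter values of $\mathcal M$ and counter $0$ is zero. A zero branch is justified by its letter $t_j$. In a nonzero branch, $t_j$ forces the first loop to run as many times as the value of counter $j$, so this value is positive. The letter $t_0$ then forces the second loop to restore it before the final decrement.

Thus the path is the computation of $\mathcal M$. Conversely, a halting computation determines a correct word. Counter values are at most $m+T$, which gives the length bounds. ∎

**Lemma 16.** *There are cheap tests $h_0,\dots,h_e$ on the counter components such that a word $\nu\in x_1^m\mathrm{Run}(\mathcal M)$ is correct whenever all $h_j(\nu)$ are trivial, and also whenever all $h_j(\nu^R)$ are trivial.*

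*Proof.* The values of $h_j$ are permutations of $\mathbb Z^2$, composed from left to right:
$$h_j(x_j):(y,z)\mapsto(y+1,z),\qquad h_j(t_j):(y,z)\mapsto(y,z+y^2).$$
A word of length at most $n$ acts as $(y,z)\mapsto(y+k,z+\varphi(y))$, where $|k|\le n$ and $\varphi$ is a polynomial of degree at most two with integer coefficients of size $O(n^3)$. So $h_j$ is cheap.

Suppose that $h_j(\nu)=1$. Then the total net count is zero. Let $k_1,\dots,k_r$ be the net counts before the occurrences of $t_j$, and let $r'$ be the number of occurrences of $\bar t_j$. The latter come after every $x_j$ and $\bar x_j$, so
$$0=\varphi(y)=\sum_i(y+k_i)^2-r'y^2.$$
This gives $r=r'$ and $k_i=0$ for all $i$. For $\nu^R$, the same computation applies with $-k_i$ in place of $k_i$. ∎

For the lower bounds, we use the *standard deal* of a word $a\,\hat\rho_1\,c\,\bar a\,\hat\rho_2\,\bar c$. Alice receives $\hat\rho_1,c,\bar c$, and Bob receives $a,\bar a,\hat\rho_2$. The $t$-th letter goes in the $(t+1)$-th cell of its owner. If the width is at least the length of the word plus two, both halves are sparse. If $|\hat\rho_1|=|\hat\rho_2|=k$, both have value $b^k$ in the tag component.

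### D.2 Proof of Theorem 13

Take the program $R_1=\mathrm{Run}(\mathcal M)\,\diamond^+$, $R_2=\diamond^+$, and let $L=L_Z$.

Suppose that $\mathcal M$ does not halt on $0$. By Lemmas 8, 15 and 16, every input spelling a word of $Q$ fails one of the three tag tests or one of $h_0,\dots,h_e$. All these tests are cheap. Fact 5 gives $N(P,Q;n)=O(\log n)$, and Proposition 4 gives $N(L;n)=O(\log n)$.

Suppose that $\mathcal M$ halts on $0$, and let $\nu$ be a correct word. Put $k=|\nu|+1$, and take accepting runs on $\rho_1=\nu\diamond$ and $\rho_2=\diamond^k$. The standard deal gives two sparse halves that together spell a word of $Z$. Both have value $b^k$ in the tag component and $1$ in the others.

By Lemma 9, the two halves lie on a closed walk. Apply Proposition 10 with this same walk for every element of an arbitrarily large set $U$. The width and the length of the walk are constants, so $N(L;n)\ge N(P,Q;n)=\Omega(n)$. ∎

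### D.3 Proof of Theorem 11

Let $f$ be the inverse of $g$, and let $\mathcal M$ compute $g$ in $T(m)=(g(m)+2)^{O(1)}$ steps. A step changes a counter by at most one, so $m+T(m)\ge g(m)$.

Add a *data* component $\Delta=\{d_0,d_1\}$ and a *position* component $\{p\}$. Take the program
$$R_1=(p\,\Delta\,x_1)^*\,d_0\,x_1\,(\Delta\,x_1)^*\,\mathrm{Run}(\mathcal M)\,\diamond^*,\qquad R_2=(\bar p\,\bar\Delta)^*\,\bar d_1\,\bar\Delta^*\,\diamond^*,$$
and let $L=L_Z$.

A word of $R_1$ encodes a bit string $u$ and a position $i$ with $u_i=0$. The string is given by its data letters, and $i-1$ is its number of letters $p$. Its counter letters form a word of $x_1^{|u|}\mathrm{Run}(\mathcal M)$. Likewise, a word of $R_2$ encodes a string $v$ and a position $i'$ with $v_{i'}=1$.

**Upper bound.** Fix $n$, and put $q=2^{f(2n)+1}+1$. We use the following tests:

- the three tag tests;
- the tests $h_0,\dots,h_e$ of Lemma 16;
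- the test into $\mathbb Z$ sending $p$ to $1$;
- the test into $\mathbb Z$ sending both $d_0$ and $d_1$ to $1$;
- the test $h$ sending $d_\iota$, for $\iota\in\{0,1\}$, to the permutation $z\mapsto2z+\iota$ of $\mathbb Z/q$.

All are cheap except possibly the last, which takes at most $q^2$ values. By Fact 5, passing all of them can be certified with $O(\log n+f(2n))$ bits.

Suppose that an input spelling a word of $Q$ passes all these tests. Take $\rho_1,\rho_2$ from Lemma 8, encoding $(u,i)$ and $(v,i')$. The two tests into $\mathbb Z$ give $i=i'$ and $|u|=|v|$. Call this length $m$. Since $u_i=0$ and $v_i=1$, we have $u\ne v$.

The word $\rho_2$ has no counter letters, so Lemma 16 shows that the counter letters of $\rho_1$ form a correct word. By Lemma 15,
$$g(m)\le m+T(m)\le|\rho_1|\le2n.$$
Hence $m\le f(2n)$.

Identify bit strings with words over $\Delta$. The discrepancy for $h$ is conjugate to $h(v)^{-1}h(u)$ or to $h(u^R)h(v^R)^{-1}$. The permutation $h(u)$ sends $0$ to the binary value of $u$, which is less than $q$. So $h$ is injective on strings of length $m$, and neither element is trivial. This is a contradiction.

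We conclude that $N(P,Q;n)=O(\log n+f(2n))$. By Proposition 4, $N(L;n)=O(\log n+f(3n))$.

**Lower bound.** Fix $m\ge1$, and let $x_1^m\nu$ be a correct word. Put $k=3m+|\nu|$ and $\ell=2k+2m+6$. By Lemma 15, $\ell=(g(m)+2)^{O(1)}$.

For $u\in\{0,1\}^m$ with $u_i=0$, take the word of $R_1$ that encodes $(u,i)$, uses $\nu$, and is padded with $\diamond$ to length $k$. Fix an accepting run $\hat\rho_1(u,i)$ on it. For $v\in\{0,1\}^m$ with $v_i=1$, similarly fix a run $\hat\rho_2(v,i)$ of length $k$. Consider the word
$$a\ \hat\rho_1(u,i)\ c\,\bar a\ \hat\rho_2(v,i)\ \bar c\ (p\bar p)^{i-1}\ \in\ ZP\subseteq Q.$$

Place it in a block of width $\ell$ by the standard deal. In the final factor, give each $p$ to Bob and each $\bar p$ to Alice, placing letters by the same rule. Alice's half $\mathbf x_{u,i}$ depends only on $(u,i)$, and Bob's half $\mathbf y_{v,i}$ depends only on $(v,i)$. Both are sparse, with the following values.

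| Half | Tag | Data | Position | Counters |
|---|---|---|---|---|
| $\mathbf x_{u,i}$ | $b^k$ | $u$ | $1$ | $1$ |
| $\mathbf y_{v,i}$ | $b^k$ | $v$ | $1$ | $1$ |

These values do not depend on $i$, because the final factor cancels the position letters in both halves.

For each $u\in U=\{0,1\}^m$, the halves $\mathbf x_{u,i}$ with $u_i=0$ and $\mathbf y_{u,i}$ with $u_i=1$ therefore have the same value. By Lemma 9, they lie on a closed walk of length $O(m\ell^2)$. By going back and forth along an edge, we may give all these walks a common length $s=O(m\ell^2)$.

Two distinct strings $u,v$ differ at some position $i$, say with $u_i=0$ and $v_i=1$. Then $\mathbf x_{u,i}$ and $\mathbf y_{v,i}$ together spell a word of $Q$. So Proposition 10 applies. With $\beta=32s^2m$, it gives
$$N(L;n)\ge N(P,Q;n)\ge m-1\qquad\text{whenever}\qquad n\ge64\,\kappa\,\ell\,s^2m.$$

Since $m\le g(m)$, this threshold is at most $(g(m)+2)^C$ for a constant $C$. Take $\theta=1/(2C)$ and $m=f(n^\theta)$. For all large $n$, we have $m\geq1$ and the threshold is at most $n$. Hence $N(L;n)\ge f(n^\theta)-1$. ∎
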